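\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\rest}{\mathord{\restriction}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{quest}{Question}[section]

\title{Continuous Perturbations of Darboux Functions in the Sacks Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Stepr\=ans' theorem that, in the iterated Sacks
model, every Darboux function $F$ admits a nowhere constant continuous $f$
for which $F+f$ is Darboux. Such functions $f$ are shown to be uniformly
dense. The forcing is confined to one statement about injections of the
Cantor set, proved with one fusion. The stronger formulation in the 1993
preprint, according to which the functions $f$ form a set of second
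category, is refuted in ZFC by a bounded Borel function.
\end{abstract}

\maketitle

\section{Introduction}

A real function on an interval is \emph{Darboux} if it has the intermediate
value property. Adding a continuous function, even the identity, can destroy
this property \cite{Ra}. Kirchheim and Natkaniec \cite{KN} showed that the
continuum hypothesis, among other assumptions, yields a \emph{universally
bad} Darboux function: its sum with each nowhere constant continuous function
is non-Darboux. Here \emph{nowhere constant} means constant on no
non-degenerate interval.

Stepr\=ans \cite{St} proved that the iterated Sacks model has no universally
bad Darboux function. He builds the continuous summand and a fusion sequence
simultaneously, under twelve induction hypotheses. Ciesielski and Pawlikowski
\cite{CP} separated these tasks, deducing the theorem from two statements
true in that model:
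\begin{itemize}
\item[(A)] every set of reals of size $2^{\aleph_0}$ is mapped onto $[0,1]$
by a uniformly continuous function $\RR\to[0,1]$;
\item[(B)] every function $\RR\to\RR$ whose range contains a non-degenerate
interval is uniformly continuous on a set of size $2^{\aleph_0}$.
\end{itemize}
The first goes back to Miller \cite{Mi}, and the second strengthens a result
of Balcerzak, Ciesielski and Natkaniec \cite{BCN}. A complete proof along
these lines includes a forcing argument for each of them, or else their
derivation from the axiom CPA and the consistency proof for that axiom
\cite{CPA}.

The proof below uses neither statement. It rests on a single fact: in the
Sacks model, an injection of the Cantor set has a continuous left inverse on
a set which meets every perfect subset of some perfect set. The forcing
argument only has to recover the first Sacks real from a given new real, so
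determined conditions and continuous reading of names are not needed. The
left inverse then gives the required local correction of a Darboux function
by an explicit formula. Only basic properties of the iteration are quoted.

The ingredients have a history. Pulling a Sacks real back through the Darboux
function, and correcting on nowhere dense sets along a uniformly convergent
sequence, are ideas of \cite{St}. Separating the forcing from the analysis is
the plan of \cite{CP}. The fusion and closure arguments are adapted from
\cite{Mi} and \cite{BCN}. What is offered here is the shorter route, rather
than a new technique.

One point in the original statement has to be corrected. Theorem~4.1 of the
arXiv version of \cite{St} asserts that, for Darboux $H:[0,1]\to\RR$ in the
Sacks model, the continuous $f$ with $H+f$ Darboux form a set of \emph{second
category}. That assertion is false, as Theorem~\ref{meagre} shows in ZFC. It
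is replaced here by the statement that the nowhere constant such $f$ are
\emph{dense}. This gives in full the consistency result announced in the
abstract of \cite{St} and stated in its Corollary~4.1. All numbered references
to \cite{St} are to the arXiv version; the journal wording has not been
compared.

Section~2 contains an approximation lemma and, as a by-product, a brief proof
of the ZFC theorem of \cite{St} on non-constant summands. Section~3 contains
all of the forcing. The main theorem and the counterexample are in Section~4,
and Section~5 returns to (A) and (B).

\section{Sums in ZFC}

Given a Darboux function $F:\RR\to\RR$, the letter $D$ will always denote a
countable set such that the graph of $F\rest D$ is dense in the graph of $F$.
The first lemma is a form of a classical observation; see \cite{BCW}.

\begin{lemma}\label{approx}
If $g$ is continuous and $a<b$, then the closure of $(F+g)[D\cap(a,b)]$
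contains $(F+g)(a)$, $(F+g)(b)$ and all numbers between them.
\end{lemma}

\begin{proof}
Let $t$ be such a number and let $\delta>0$. A fine subdivision of $[a,b]$
has a piece $[c,e]$ on which $g$ oscillates by less than $\delta$ and for
which $t$ lies weakly between $(F+g)(c)$ and $(F+g)(e)$. Then $t-g(c)$ is at
distance less than $\delta$ from the interval $F[[c,e]]$. The non-empty set
$F[(c,e)]$ omits at most two points of that interval, so it is dense there,
and hence so is $F[D\cap(c,e)]$. Thus some $d\in D\cap(c,e)$ satisfies
$|F(d)+g(c)-t|<\delta$, and $|(F+g)(d)-t|<2\delta$.
\end{proof}

The next result is not needed later. The division into cases is that of
\cite{St}; the second case is shortened by making the Cantor set avoid $D$.

\begin{theor}[Stepr\=ans]
Every Darboux $F:\RR\to\RR$ has a Darboux sum with some non-constant
continuous function.
\end{theor}

\begin{proof}
Call $g$ a \emph{staircase} for a Cantor set $C$ if $g$ is continuous,
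non-constant, and constant on each component of $\RR\setminus C$.

If the $G_\delta$ set of continuity points of $F$ is uncountable, take a
Cantor set $C$ inside it and a staircase $g$ for $C$. If $F+g$ omits $t$ on
an interval, then the sign of $F+g-t$ is locally constant there: at points of
$C$ by continuity, and elsewhere because $F$ is Darboux. So the sign is
constant, and $F+g$ is Darboux.

Otherwise, for rationals $u<v$ consider the closed set of all $x$ such that
$F[U]\supseteq[u,v]$ for every neighbourhood $U$ of $x$. Since $F$ is Darboux,
these sets cover its points of discontinuity. By Baire's theorem one of them
contains a non-degenerate compact interval $J$. Take a Cantor set
$C\subseteq J\setminus D$ and a staircase $g$ for $C$ with range $[0,v-u]$.
Let $L\subseteq J$ be a non-degenerate interval with interior $L^\circ$.
Each component of $L^\circ\setminus C$ is mapped by $F+g$ onto an interval
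containing $v$, so $(F+g)[L^\circ\setminus C]$ is an interval. It is dense in
$(F+g)[L]$ by Lemma~\ref{approx}, so $(F+g)[L]$ is an interval too. Hence
$F+g$ is Darboux on $J$. It is also Darboux on the two adjoining closed
half-lines, where $g$ is constant, and therefore on $\RR$.
\end{proof}

\section{Recovering a Sacks Real}

Perfect sets are non-empty, and $2^\omega$ is identified with the middle
thirds set by $y\mapsto\sum_n 2y(n)3^{-n-1}$. A continuous function from an
inner model is identified with its continuous extension to all reals.

Let $\Sk$ be the set of perfect subtrees of $2^{<\omega}$, and let $[T]$ be
the set of branches of $T\in\Sk$. For $u\in2^n$, let $T*u$ be the subtree
obtained by turning as $u$ prescribes at the first $n$ splitting nodes
encountered. All branches of $T*u$ have the same first $n$ digits. Write
$T'\le_nT$ if $T'*u\subseteq T*u$ for all $u\in2^n$.

Let $\Sk_\alpha$ be the countable support iteration of length $\alpha$, and
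let $\dot s$ name the Sacks real added at coordinate $0$. Suppose that
$p\in\Sk_{\omega_2}$, that $E\subseteq\omega_2$ is finite, and that
$\sigma:E\to2^n$. Then $p*\sigma$ is obtained by replacing $p(\xi)$ with
$p(\xi)*\sigma(\xi)$ for each $\xi\in E$. For fixed $E$ and $n$ these
conditions are predense below $p$. Write $q\le_{E,n}p$ if $q\le p$ and
$q\rest\xi\Vdash q(\xi)\le_np(\xi)$ for all $\xi\in E$. This relation is
transitive, and it implies $q*\sigma\le p*\sigma$.

From now on $V$ satisfies CH, $G$ is $\Sk_{\omega_2}$-generic over $V$, and
$G_\alpha=G\cap\Sk_\alpha$. The following standard facts will be used; see
\cite{BL}, \cite[Section~7]{Ba} or the survey \cite{GQ}.
\begin{itemize}
\item[(S1)] If $p_{n+1}\le_{E_n,n+1}p_n$ for all $n$, where the finite sets
$E_n$ increase and their union contains the support of every $p_n$, then the
$p_n$ have a common lower bound.
\item[(S2)] $\Sk_{\omega_2}$ preserves $\omega_1$ and has the
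$\aleph_2$-chain condition. For $\alpha<\omega_2$, CH holds in $V[G_\alpha]$,
and if $\alpha$ has cofinality $\omega_1$ then every real of $V[G_\alpha]$
appears at an earlier stage.
\item[(S3)] For $\alpha<\omega_2$, the model $V[G]$ is a generic extension of
$V[G_\alpha]$ by $\Sk_{\omega_2}$ as computed in $V[G_\alpha]$.
\end{itemize}

\begin{lemma}\label{glue}
Suppose that $0\in E$ and that $\sigma,\tau:E\to2^n$ satisfy
$\sigma(0)\ne\tau(0)$. If $r\le p*\sigma$ and $r'\le p*\tau$, then there is
$q\le_{E,n}p$ with $q*\sigma\le r$ and $q*\tau\le r'$.
\end{lemma}

\begin{proof}
Let $p'(\xi)$ name $p(\xi)$ if $r\rest\xi$ is not in the generic filter. If
it is in the filter, let $p'(\xi)$ name $r(\xi)$ when $\xi\notin E$, and
\[
r(\xi)\cup\bigcup\{p(\xi)*u : u\in2^n,\ u\ne\sigma(\xi)\}
\]
when $\xi\in E$. Then $p'\le_{E,n}p$, and induction on the coordinates gives
$p'*\sigma\le r$. The tree $p'(0)*\tau(0)=p(0)*\tau(0)$ is incompatible with
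$r(0)$, so it forces $p'(\xi)=p(\xi)$ for all $\xi>0$. Hence
$r'\le p'*\tau$. Repeat the construction with $p',\tau,r'$ in place of
$p,\sigma,r$ to obtain $q$.
\end{proof}

The next lemma is a weak form of Lemma~6 of \cite{Mi}, and it has a short
direct proof.

\begin{lemma}\label{recover}
If $p\Vdash\dot x\in\RR\setminus V$, then there are $q\le p$ and a continuous
$h:\RR\to\RR$ in $V$ such that $q\Vdash h(\dot x)=\dot s$.
\end{lemma}

\begin{proof}
Any $r,r'\le p$ have extensions forcing $\dot x$ into disjoint compact
intervals. Indeed, $r$ does not decide $\dot x$, so two extensions of $r$
force it into disjoint compact intervals, and some extension of $r'$ forces
it into a compact interval too short to meet both.

Build a sequence as in (S1), with $p_0=p$, $0\in E_0$ and the usual
bookkeeping for the sets $E_n$. Given $p_n$, treat in turn the finitely many
pairs $\sigma,\tau:E_n\to2^{n+1}$ with $\sigma(0)\ne\tau(0)$. For each pair,
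use the preceding paragraph and Lemma~\ref{glue} to pass to a
$\le_{E_n,n+1}$-extension whose $\sigma$-part and $\tau$-part force $\dot x$
into disjoint compact intervals. Let $p_{n+1}$ be the last condition obtained,
and let $A_\sigma$ be the intersection of the intervals assigned to $\sigma$.
Then
\[
p_{n+1}*\sigma\Vdash\dot x\in A_\sigma,
\qquad\text{and}\qquad
A_\sigma\cap A_\tau=\emptyset\ \text{ if }\sigma(0)\ne\tau(0).
\]
The condition $p_{n+1}*\sigma$ also decides the digit $\dot s(n)$, and the
value depends only on $\sigma(0)$. So there is a piecewise linear continuous
$h_n:\RR\to[0,1]$ taking that value on $A_\sigma$, for every $\sigma$. By
predensity, $p_{n+1}\Vdash h_n(\dot x)=\dot s(n)$. Let $q$ be a lower bound of
the $p_n$ and put $h=\sum_n2\cdot3^{-n-1}h_n$.
\end{proof}

\begin{theor}\label{inverse}
In $V[G]$, for every injection $Z:2^\omega\to\RR$ there are a continuous
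$h:\RR\to\RR$ and a perfect $P\subseteq2^\omega$ such that every perfect
subset of $P$ contains a point $y$ with $h(Z(y))=y$.
\end{theor}

\begin{proof}
Suppose that $Z$ is a counterexample. For each continuous $h$ and each
$T\in\Sk$, choose a perfect subtree $Q(h,T)\subseteq T$ none of whose branches
satisfies $h(Z(y))=y$.

There is $\alpha<\omega_2$ such that the restrictions of $Q$ and $Z^{-1}$ to
$V[G_\alpha]$ belong to $V[G_\alpha]$. To see this, code both by one function
$\Phi$ from reals to reals and apply (S2). For each $\beta<\omega_2$ fix
$\aleph_1$ names listing the reals of $V[G_\beta]$. By the chain condition,
their values under $\Phi$ have $\Sk_{\gamma(\beta)}$-names for some
$\gamma(\beta)<\omega_2$. If $\alpha$ has cofinality $\omega_1$ and is closed
under $\gamma$, these pairs of names, for $\beta<\alpha$, form an
$\Sk_\alpha$-name for the restriction of $\Phi$.

By (S3), take $V[G_\alpha]$ as the ground model and rename it $V$. Let $s$ be
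the first Sacks real over it. Since $V$ is closed under $Z^{-1}$ and
$s\notin V$, the real $x=Z(s)$ is not in $V$. Choose a name $\dot x$ for $x$
and $p\in G$ forcing $\dot x\in\RR\setminus V$. In $V$, consider the
conditions $q$ such that, for some $h$ and $T$,
\[
q\Vdash h(\dot x)=\dot s\qquad\text{and}\qquad q(0)=Q(h,T).
\]
They are dense below $p$: apply Lemma~\ref{recover} and then shrink $q(0)$ to
$Q(h,q(0))$. So one of them belongs to $G$. This makes $s$ a branch of
$Q(h,T)$ with $h(Z(s))=s$, a contradiction.
\end{proof}

\section{Nowhere Constant Summands in the Sacks Model}

No further forcing is needed. Work in $V[G]$, with $F$ and $D$ as in
Section~2. The following lemma turns one value of $F$ into an interval of
values, by a small correction on a closed set which avoids $D$.

\begin{lemma}\label{local}
Let $U$ be a non-degenerate compact interval, $d\in U$ and $\delta>0$. Put
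$B=[F(d)-\delta,F(d)+\delta]$. There are a closed set
$C\subseteq U\setminus D$ and a non-constant continuous
$\varphi:C\to[-2\delta,2\delta]$ such that $(F+\varphi)[C]\supseteq B$.
\end{lemma}

\begin{proof}
There is an injection $Z:2^\omega\to U$ such that $F\circ Z$ is continuous
with values in the interior of $B$. If $F$ is constant on $U$, any injection
will do. Otherwise $F[U]$ meets the interior of $B$ in a non-degenerate
interval; embed $2^\omega$ in that interval and let $Z$ choose preimages in
$U$.

Take $h$ and $P$ from Theorem~\ref{inverse}, and shrink $P$ so that it misses
the countable set $h[D]$. Since $P$ is homeomorphic to
$2^\omega\times2^\omega$, there is a continuous surjection $\pi:P\to B$ each
of whose fibres contains a perfect set. Define
\[
C=U\cap h^{-1}[P],\qquad \varphi=(\pi-F\circ Z)\circ h\rest C.
\]
Then $C$ is closed and misses $D$, while $\varphi$ is continuous and
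$|\varphi|\le2\delta$. Given $t\in B$, choose $y\in\pi^{-1}\{t\}$ with
$h(Z(y))=y$. The point $x=Z(y)$ lies in $C$, and $\varphi(x)=t-F(x)$, as
required. The two endpoints $t$ of $B$ give values of $\varphi$ with opposite
signs, so $\varphi$ is not constant.
\end{proof}

\begin{theor}\label{main}
The following holds after adding $\omega_2$ Sacks reals, by a countable
support iteration, to a model of CH. If $F:\RR\to\RR$ is Darboux,
$f_0:\RR\to\RR$ is continuous and $\epsilon>0$, then there is a nowhere
constant continuous $f$ such that $|f-f_0|\le\epsilon$ and $F+f$ is Darboux.
The same is true for functions on $[0,1]$.
\end{theor}

\begin{proof}
The case of $[0,1]$ follows from that of $\RR$ by extending $F$ and $f_0$ to
be constant on $(-\infty,0]$ and on $[1,\infty)$.

Let $J_0,J_1,\dots$ list the non-empty open intervals with rational endpoints,
each infinitely often. Starting from $f_0$ and $K_0=\emptyset$, construct
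continuous functions $f_n$ and increasing closed sets $K_n$ disjoint from $D$
such that
\begin{enumerate}
\item $f_{n+1}=f_n$ on $K_n$, and $|f_{n+1}-f_n|\le\epsilon2^{-n-1}$
everywhere;
\item on $K_{n+1}\cap J_n$ the function $f_{n+1}$ is not constant, and
$F+f_{n+1}$ takes every value in the compact set
\[
Y_n=[-n,n]\cap\overline{(F+f_n)[D\cap J_n]}.
\]
\end{enumerate}
Given $f_n$ and $K_n$, let $3\delta=\epsilon2^{-n-1}$. Choose a non-empty
finite $D_n\subseteq D\cap J_n$ such that each point of $Y_n$ is within
$\delta$ of $(F+f_n)[D_n]$. The points $d\in D_n$ have pairwise disjoint
compact interval neighbourhoods $U_d\subseteq J_n\setminus K_n$ on which
$|f_n-f_n(d)|\le\delta$. Lemma~\ref{local}, applied to $U_d$, $d$ and
$\delta$, gives $C_d$ and $\varphi_d$. Put
$K_{n+1}=K_n\cup\bigcup_{d\in D_n}C_d$, and let $f_{n+1}$ equal $f_n$ on $K_n$
and $f_n(d)+\varphi_d$ on $C_d$. Then (2) holds. On $K_{n+1}$ the difference
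$f_{n+1}-f_n$ is continuous and bounded by $3\delta$. Extending it to $\RR$
with the same bound gives (1).

By (1), the $f_n$ converge uniformly to a continuous $f$ with
$|f-f_0|\le\epsilon$, and $f=f_{n+1}$ on $K_{n+1}$. By (2), $f$ is nowhere
constant and $Y_n\subseteq(F+f)[J_n]$ for all $n$.

Now let $a<b$ and let $t$ lie strictly between $(F+f)(a)$ and $(F+f)(b)$.
Lemma~\ref{approx} gives $a',b'\in(a,b)$ with $(F+f)(a')<t<(F+f)(b')$. Choose
$n\ge|t|$ such that $a',b'\in J_n\subseteq(a,b)$ and
$(F+f_n)(a')<t<(F+f_n)(b')$. By Lemma~\ref{approx} again, $t\in Y_n$. So
$F+f$ takes the value $t$ in $(a,b)$.
\end{proof}

\begin{corol}[Stepr\=ans]
If ZFC is consistent, then so is ZFC together with the statement that no
Darboux function is universally bad. \qed
\end{corol}

Density cannot be replaced by second category in Theorem~\ref{main}, even if
$f$ is allowed to be constant on intervals. Let $I=[0,1]$ and give
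$\mathcal C(I,\RR)$ the supremum metric.

\begin{theor}[ZFC]\label{meagre}
There is a Borel Darboux function $H:I\to[0,1]$ such that
$\{f\in\mathcal C(I,\RR):H+f\text{ is Darboux}\}$ is meagre.
\end{theor}

\begin{proof}
Choose pairwise disjoint Cantor sets $C_n\subseteq I$ so that every
non-degenerate subinterval of $I$ contains one of them. Let $H$ map each $C_n$
continuously onto $[0,1]$, and let $H=0$ elsewhere. Then $H$ is Borel. It maps
every non-degenerate interval onto $[0,1]$, so it is Darboux.

For each $n$ and each rational $t$, the set
\[
W_{n,t}=\{f\in\mathcal C(I,\RR):t\notin(H+f)[C_n]\}
\]
is open, because $H\rest C_n$ is continuous and $C_n$ is compact. It is also
dense. Indeed, $(H+f)\rest C_n$ can be uniformly approximated by a continuous
function on $C_n$ with finitely many values, none equal to $t$, and the
difference extends continuously to $I$ with the same norm.

Let $f$ belong to the comeagre set $\bigcap_{n,t}W_{n,t}$. Choose a
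non-degenerate interval $L\subseteq I$ and a real $c$ with
$f[L]\subseteq(c,c+\frac12)$, and then a rational $t\in(c+\frac12,c+1)$. On
$L$, the sum $H+f$ is below $t$ where $H=0$ and above $t$ where $H=1$, and
both cases occur. Yet it never equals $t$ on $L$: on $C_n$ because
$f\in W_{n,t}$, and off $\bigcup_nC_n$ because $H=0$ there. So $H+f$ is not
Darboux.
\end{proof}

The category argument in \cite{St} breaks at the last step of its induction.
There a ball about $f_{K+1}$ is chosen inside a given dense open set
$U_{K+1}$, although $f_{K+1}$ has not been placed in $U_{K+1}$.

\section{Closing Remarks}

Statements (A) and (B) both follow quickly from the conclusion of
Theorem~\ref{inverse}. For (A), let $Z$ map into a bounded part of the given
set. Take a continuous $\pi:\RR\to[0,1]$ each of whose fibres contains a
perfect subset of $P$. Then $\pi\circ h$ maps the range of $Z$ onto $[0,1]$,
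and it can be made constant on either side of an interval containing that
range. For (B), rescale the given function $F$ so that its range contains
$2^\omega$, and let $Z$ choose preimages. Then $F=h$ on the set
$\{Z(y):h(Z(y))=y\}$, which has size $2^{\aleph_0}$ and so has a bounded part
of that size. The converse implication is not settled here.

\begin{quest}
Do {\rm(A)} and {\rm(B)} together imply the conclusion of
Theorem~\ref{inverse}?
\end{quest}

\end{document}
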